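# Expulsion of Excess Charge from Random Polyampholytes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Polyampholytes (PAs) are chains carrying a frozen random sequence of positive and negative charges. For a lattice PA of $N$ monomers with sufficiently flexible bonds, we determine rigorously, up to logarithms, the ground state energy cost of an excess charge $Q$. There is no transition at the Rayleigh charge $\sqrt N$. The charge leaves the globule already at $Q\approx N^{11/30}$, while the globule itself survives up to $Q\approx N^{11/18}$. In between, $Q^{18/11}$ monomers carry the charge to a distance $Q^{10/11}$, at a cost of $Q^{12/11}$. The radius of gyration of a typical sequence lies between $N^{4/11}$ and $N^{5/11}$, which excludes both the compact value $N^{1/3}$ and the necklace value $N^{1/2}$.

PACS. 36.20.–r Macromolecules and polymer molecules
PACS. 64.60.–i General studies of phase transitions
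PACS. 41.20.Cv Electrostatics

---

The shape of a protein is the outcome of many competing forces, and simple random heteropolymers are studied in the hope of isolating the effect of each. The force of longest range is isolated in the *polyampholyte* (PA), a flexible chain of randomly ordered positive and negative charges. A neutral PA is expected to collapse [1]. A typical sequence of $N$ monomers, however, has an excess charge $Q$ of order $\sqrt N$, and the way in which it accommodates this charge has been debated for three decades.

Kantor and Kardar [2,3] concluded from simulations that a PA is compact for $Q<Q_c\approx\sqrt N$ and stretched beyond it. They identified $Q_c$ with the Rayleigh charge of a drop, and proposed that the stretched state is a necklace of beads. They also noted that *mobile* charges would escape much earlier, along a thin finger. The necklace was worked out for uniformly charged chains in ref. [4]. For random chains, exact enumeration suggested a radius of gyration $R_g\sim N^\nu$ with $\nu\gtrsim0.6$ [5]. A model ground state built from neutral segments gave $\nu=1/2$ [6], as did later Flory arguments and simulations [7]. Lee and Obukhov [8] argued that a ring PA has two characteristic charges, with irregular clusters of small globules between them, and hierarchical necklaces have been proposed for block sequences [9]. These conclusions rest on scaling arguments or numerics, and we know of no proof of any of them.

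Here we prove matching upper and lower bounds on the energy, and find that a frozen sequence can do better than a necklace. The reason is easily described. A group of $V$ monomers made of $m$ separate pieces of the chain can be chosen to have charge $Q\sim\sqrt{mV}$. Holding it at a distance $L$ from the globule requires $m$ strands, but if these are bundled into one cable their surface is only $\sqrt m\,L$. Balancing this against $V^{2/3}$ and $Q^2/L$ gives $V\sim Q^{18/11}$, $L\sim Q^{10/11}$, and an energy $Q^{12/11}$. The satellite must in turn pass its charge on to smaller satellites. This estimate is only a guide, and is not used in the proofs.

We place charges $q_i=\pm1$ at distinct sites $\mathbf r_i$ of the cubic lattice, with bond lengths $|\mathbf r_{i+1}-\mathbf r_i|\le b$. The energy is that of ref. [2],
$$E=\sum_{i<j}q_iq_jU(\mathbf r_i-\mathbf r_j),\qquad U(\mathbf r)=4/\sqrt{2+r^2}.$$
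Let $f=Q/N\geq0$ and $\Lambda=\ln N$. Positive constants independent of $N$ and $Q$ are denoted by $c$ and $C$. We write $X\lesssim Y$ for $X\le\Lambda^CY$, and $X\approx Y$ if also $Y\lesssim X$. With constants $\epsilon$ and $\gamma>0$ given below, define the *excess energy* $\Delta$ by
$$E=-\epsilon N+6\gamma N^{2/3}+\Delta .$$

**Theorem.** *There is an absolute constant $b_0$ with the following property. Fix $b\ge b_0$ and $\eta>0$, let $N$ be large, and let $Q\le N^{1-\eta}$. For all but a fraction $1/N$ of the sequences of charge $Q$, the ground state has*
$$\Delta\approx\begin{cases}Q^2/N^{1/3}, & N^{1/3}\le Q\le N^{11/30},\\ Q^{12/11}, & N^{11/30}\le Q\le N^{11/18},\\ Q^{6/7}N^{1/7}, & N^{11/18}\le Q,\end{cases}\tag{1}$$
*and $0<\Delta\lesssim N^{1/3}$ for smaller $Q$. Every ground state of such a sequence has the following structure.*

*(i) For $Q\le N^{11/18-\eta}$, all but $o(N)$ monomers lie in a cube of side $O(N^{1/3})$, the globule. For $N^{1/3}\le Q\le N^{11/30-\eta}$ it encloses the charge $Q-o(Q)$.*

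*(ii) For $N^{11/30+\eta}\le Q\le N^{11/18-\eta}$, it encloses only $o(Q)$. The monomers outside it number $\approx Q^{18/11}$, a concentric cube must grow to size $\approx Q^{10/11}$ to enclose half the charge, and*
$$Q^{19/11}/\sqrt N\ \lesssim\ R_g\ \lesssim\ N^{1/3}+Q^{21/11}/\sqrt N. \tag{2}$$

*(iii) For $Q\ge N^{11/18+\eta}$, there is a length $\ell\approx Q^{8/7}N^{-1/7}$ such that every cube of side $\ell$ contains only $o(N)$ monomers. In particular $R_g\gtrsim\ell$.*

Enclosed charges are averaged over the position of the boundary, as specified before Eq. (10). We first separate the energy into bulk, surface and Coulomb parts. We then derive the lower bounds in Eq. (1), and show that they force (i)–(iii). Finally we construct conformations that attain them.

It is convenient to draw the $q_i$ independently with mean $f$. The most likely total charge is then $Q$, so conditioning on it multiplies probabilities by at most $N+1$. Each of our exceptional events has probability below $N^{-4}$. Write $q(A)$ for the charge of a set $A$ of monomers. By Hoeffding's inequality [10], we may assume that
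$$\big|q(A)-f|A|\big|\le C(\Lambda|A|)^{1/2}\tag{3}$$
for all sets in any predetermined family of $N^C$ members, and in particular for all segments of the chain. For a disjoint union of $m$ such sets, Eq. (3) holds with an extra factor of $\sqrt m$.

To separate the energy we expand $U$ in Gaussians, as in the proof of Born's conjecture for infinite crystals [11]:
$$U(\mathbf r)=\int_0^\infty e^{-tr^2}d\mu(t),\qquad d\mu=4(\pi t)^{-1/2}e^{-2t}dt .$$
The one-dimensional lattice Fourier transform of $e^{-tr^2}$ is
$$\theta_t(k)=\sqrt{\frac\pi t}\sum_{n}e^{-(k+2\pi n)^2/4t}=\prod_{n\ge1}(1-\zeta^{2n})\Big[(1-\zeta^{2n-1})^2+4\zeta^{2n-1}\cos^2\frac k2\Big],$$
with $\zeta=e^{-t}$. Put $g_t=\theta_t(\pi)$ and $\alpha_t(k)=\theta_t(k)-g_t$. The product shows that $\alpha_t(k)\ge c_t\cos^2(k/2)$ with $c_t>0$.

Let $\rho(\mathbf r)$ be the charge at site $\mathbf r$. Expanding $\prod_{a=1}^3[g_t+\alpha_t(k_a)]$ gives
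$$E=-\epsilon N+W(\rho),\qquad W=W_1+W_2,\qquad 2\epsilon=U(0)-\int g_t^3\,d\mu .$$
Here $W_1$ collects the terms linear in $\alpha$ and $W_2$ the higher ones. Both are non-negative quadratic forms. The Fourier kernel of $W_1$ is bounded. That of $W$ behaves as $16\pi/k^2$ at the origin, is smooth elsewhere, and vanishes quadratically at $(\pi,\pi,\pi)$. Hence it is at most $Ck^{-2}\sum_a\cos^2(k_a/2)$, while the kernel of $W_2$ is at least $ck^{-2}\prod_a\cos^2(k_a/2)$.

Define the Coulomb norm $\|\varphi\|^2=\int_{[-\pi,\pi]^3}|\hat\varphi|^2k^{-2}d^3k$. Up to constants, it is the minimum of $\sum I^2$ over flows $I$ on the lattice edges with divergence $\varphi$. The kernel bounds say that
$$W_2(\rho)\ge c\|\bar\rho\|^2,\qquad W(\rho)\le C\sum_a\|\rho+\rho(\cdot+\mathbf e_a)\|^2, \tag{4}$$
where $\bar\rho$ is the average of $\rho(\cdot+\mathbf e)$ over $\mathbf e\in\{0,1\}^3$.

The form $W_1$ supplies the surface tension. It is a sum over lattice lines in the three directions. On one line put $u(x)=(-1)^x\rho(x)$ and $T_r=\sum_x[u(x+r)-u(x)]^2\le r^2T_1$. The line contributes
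$$\varepsilon(u)=\frac12\sum_{r\ge1}(-1)^{r+1}\kappa_rT_r,\qquad \kappa_r=\int g_t^2e^{-tr^2}d\mu=8\pi\sum_{\mathbf G}\frac{e^{-|\mathbf G|\sqrt{2+r^2}}}{|\mathbf G|},\tag{5}$$
where $\mathbf G/\pi$ runs over pairs of odd integers. Since $|\mathbf G|\ge\sqrt2\pi$, we have $\kappa_{r+1}/\kappa_r\le e^{-\sqrt2\pi(\sqrt6-\sqrt3)}<1/20$. Therefore $\varepsilon\ge0.39\,\kappa_1T_1$ for any $u$. We define
$$2\gamma=\sum_{r\ge1}(-1)^{r+1}r\kappa_r\in[0.9\kappa_1,\kappa_1].$$
On an occupied line $T_1$ is even, and equals 2 only for a single run of alternating charges. A run of length $n$ has $T_r=2\min(r,n)$, so that $|\varepsilon-2\gamma|\le20^{-n}\kappa_1$.

Call a line *long* if it holds at least $\Lambda$ monomers. Let there be $M$ long lines, and let $X=\sum_{\rm lines}T_1-2M$. Treating $T_1=2$ and $T_1\ge4$ separately gives
$$W_1\ge2\gamma M+\kappa_1X/4-o(1).$$
The short lines hold at most $\Lambda X$ monomers. The three projections of the remaining sites have total size at most $M$. By the Loomis–Whitney inequality [12], three projections of an $n$-site set have total size at least $3n^{2/3}$, so
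$$Y\equiv M-3N^{2/3}+3\Lambda XN^{-1/3}\ge0 .$$
Thus $W_1-6\gamma N^{2/3}\ge2\gamma Y+\kappa_1X/5-o(1)$. The number $P$ of *exposed faces*, i.e. of neighbouring pairs of sites with exactly one occupied, is at most $2M+X\le6N^{2/3}+2Y+X$. The $o(1)$ is absorbed by $\|\bar\rho\|^2\ge c$, and every conformation satisfies
$$(P-6N^{2/3})+\|\bar\rho\|^2\le C\Delta .\tag{6}$$

We shall use the edge-isoperimetric inequalities [12]. Any $n$ sites have at least $6n^{2/3}$ exposed faces, or $4\sqrt n$ in a plane. If they fill at most half of a cube (or square), at least $cn^{2/3}$ (or $c\sqrt n$) exposed faces lie inside it.

A standard cutting argument now locates the globule. Put the origin at the median of each coordinate. For $t\ge0$, let $n(t)$ be the number of monomers in the plane $x=t$. Let $V(t)\le N/2$ be the number beyond this plane, and $P_t$ the number of exposed faces they would have alone. Then
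$$P_t+6(N-V)^{2/3}\le P+2n(t),\qquad 6N^{2/3}-6(N-V)^{2/3}\le6VN^{-1/3}\le2^{-1/3}P_t .$$
With Eq. (6) this gives
$$6V(t)^{2/3}\le P_t\le C[\Delta+n(t)].\tag{7}$$
As long as $n(t)>\Delta$, we have $V(t-1)-V(t)=n(t)\ge\max[1,cV(t)^{2/3}]$, and $V^{1/3}$ falls by a constant at each step. Hence some $t\le R\equiv CN^{1/3}$ has $n(t)\le\Delta$, and so $P_t\le C\Delta$. The same holds in all six directions.

Let $D_r$ be the cube with all coordinates at most $r$ in absolute value, and $V_r$ the number of monomers outside it. We have shown that
$$V_R\le C\Delta^{3/2},\qquad \sum_{t>R}\sqrt{n(t)}\le C\Delta .\tag{8}$$
The chain cannot skip $b$ consecutive planes, so it stays within a distance $C(R+\Delta)$ of the origin, and
$$R_g^2\le C\,(N^{2/3}+\Delta^{7/2}/N).\tag{9}$$

Electrostatics and the sequence place opposing demands on the charge in a cube. Take any centre and any integer $\ell>4b$. Let $Q_\ell$ and $N_\ell$ be the charge and the number of monomers in $D_r+\mathbf e$, averaged over $\ell<r\le2\ell$ and $\mathbf e\in\{0,1\}^3$. Gauss's law for the optimal flow of $\bar\rho$, followed by the Schwarz inequality, gives
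$$|Q_\ell|\le C(\ell\,\mathcal E)^{1/2},\tag{10}$$
where $\mathcal E\le C\Delta$ is the part of $\sum I^2$ inside $D_{3\ell}$.

On the other hand, if $m$ bonds cross the boundary of a cube, its inside and its outside each consist of at most $m$ segments. (If $m=0$, it holds all of the chain or none.) Their deviations from the mean charge are equal and opposite, and are bounded by Eq. (3). A crossing bond ends within $b$ planes of a face. Averaging over $r$, we obtain
$$|Q_\ell-fN_\ell|\le C\,(p/\ell)(\Lambda v)^{1/2}.\tag{11}$$
Here $v$ is the smaller of $V_\ell$ and the number of monomers in $D_{3\ell}$. The quantity $p$ is the sum of $\sqrt n$ over the plane sections of $D_{3\ell}$ farther than $\ell/2$ from its centre, $n$ being the number of monomers in the section. We always have $p\le P$. For cubes centred on the globule with $\ell\ge2R$, Eq. (8) gives $p\le C\Delta$.

Suppose that $\Delta\le cN^{2/3}$, so that $V_R\le N/2$. For $\ell\ge2R$, Eqs. (10) and (11) yield
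$$Q/2\le fN_\ell\le C(\ell\Delta)^{1/2}+C(\Delta/\ell)(\Lambda V_\ell)^{1/2}.$$
Choose $\ell=\lfloor cQ^2/\Delta\rfloor$, making the first term at most $Q/4$. If this $\ell$ is below $2R$, then $\Delta\ge cQ^2/N^{1/3}$. Otherwise
$$V_\ell\ge c\,Q^6/(\Lambda\Delta^4),\tag{12}$$
and comparison with Eq. (8) gives $\Delta^{11/2}\ge cQ^6/\Lambda$. In all cases
$$\Delta\gtrsim\min\{N^{2/3},\ Q^2/N^{1/3},\ Q^{12/11}\}.\tag{13}$$

Larger charges require a local version of this argument. Let $F(r)=(r^2/f)^{2/3}$ and $r_*=\lceil f^{-10/7}\rceil$. Then $F(r_*)$ is of order $f^{-18/7}$, and $F(r)\ll r^2$ for $r\ge r_*$. Tile space with cubes of side $r_*$. A tile with $n<F(r_*)$ monomers contains at least $cn^{2/3}\ge cnf^{6/7}$ exposed faces.

Around each monomer in the other tiles, let $\ell$ be the largest number $10^kr_*$ for which $D_\ell$ holds at least $F=F(\ell)$ monomers. Then $D_{10\ell}$ holds fewer than $22F$, so all sections of $D_{3\ell}$ are less than half full. Let $Z$ be $\mathcal E$ plus the number of exposed faces inside $D_{3\ell}$. We have $p\le CZ$, and Eqs. (10) and (11) give $fF\lesssim(\ell Z)^{1/2}+Z\sqrt F/\ell$. Therefore
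$$Z\gtrsim\min\{f^2F^2/\ell,\ f\ell\sqrt F\}=f^{3/2}F^{5/4}\ge f^{6/7}F .$$
Select disjoint cubes $D_{3\ell}$ greedily, largest first. The corresponding $D_{10\ell}$ cover all the monomers in question. Summing over the light tiles or over the selected cubes, whichever accounts for more monomers, gives $P+\|\bar\rho\|^2\gtrsim Nf^{6/7}$. By Eq. (6), $\Delta\gtrsim Nf^{6/7}=Q^{6/7}N^{1/7}$ once $Q\ge\Lambda^CN^{11/18}$. Together with Eq. (13), this proves all the lower bounds in Eq. (1).

Granting the upper bounds for the moment, we can read off the shapes. For $Q\le N^{11/18-\eta}$, Eq. (8) gives $V_R=o(N)$, and Eq. (11) gives
$$|Q-Q_\ell|\le o(Q)+C\Lambda^{1/2}\Delta^{7/4}/\ell\qquad(\ell\ge2R).\tag{14}$$
In the first regime of Eq. (1), the last term at $\ell=2R$ is $\lesssim Q\,(Q/N^{11/30})^{5/2}$, which proves (i).

In the second regime, Eq. (10) shows that $Q_\ell=o(Q)$ for $\ell\le Q^{10/11}/\Lambda^C$, while Eq. (14) shows that $Q_\ell=Q-o(Q)$ for $\ell\ge\Lambda^CQ^{10/11}$. Eqs. (8) and (12) give $V_R\approx Q^{18/11}$, with $\approx Q^{18/11}$ monomers beyond a distance $\ell\approx Q^{10/11}$. Since $R_g^2\ge cV_\ell\ell^2/N$, this and Eq. (9) prove (ii).

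In the third regime $p\le P\lesssim\Delta$, so any centre has $fN_\ell\lesssim(\ell\Delta)^{1/2}+\Delta\sqrt N/\ell$. For $\ell=Q^2/(\Lambda^C\Delta)$, the first term contributes $o(Q)$ and the second is $\lesssim Q\,(N^{11/18}/Q)^{9/7}$. This proves (iii).

Can a frozen sequence actually attain these energies? Since $\Delta\ll N$, it must be folded into an almost perfect rock-salt crystal. Such crystals have been seen in simulations with widely extensible bonds [13], and we now show that bounded bonds suffice. The monomers first receive *provisional* positions, with consecutive ones equal or adjacent, and are then moved a bounded distance to distinct sites. This distance is an absolute constant, and determines $b_0$.

Divide the lattice into cubic *cells* of side $w$, a power of two with $\Lambda^4\le w<2\Lambda^4$. Call a distribution in a box *even* if it differs from its average by the divergence of a flow in the box that is bounded by an absolute constant. Let $A(B)$ be the volume of a box $B$ divided by its longest side. If $B$ is bisected across that side, a uniform transfer of an amount $\delta$ between the parts needs a flow of at most $\delta/A(B)$. A distribution is therefore even if these ratios have a bounded sum along every branch of a repeated bisection.

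*Any $w^3$ consecutive monomers can be placed provisionally in a cell, with prescribed first and last sites, so that those of each sign are evenly distributed.*

To see this we use necklace splitting, which was applied to layout problems by Bhatt and Leiserson [14]. Alon's theorem [15] states that an open string of beads in three colours, each count divisible by 8, can be shared equally among 8 parties with at most 21 cuts.

The first and last $O(w)$ monomers walk between the prescribed sites and the centre of the cell. Suppose inductively that a dyadic cube of side $\sigma$ has received at most 35 segments, each of which must begin and end at its centre. String them together, marking the joints with beads of a third colour. Apply the theorem, ignoring at most 7 beads of each colour. Every octant receives an eighth of the monomers of each sign, up to $O(1)$, in at most $22+4+7<35$ segments. Each segment walks to the centre of its octant along three legs parallel to the axes, and returns with its last monomers, turning back early if it is too short. Its middle part is handed to the octant. At $\sigma=2$ the remaining $O(1)$ monomers stay at the centre.

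The two fixed coordinates of a leg are odd multiples of $\sigma/2$ or $\sigma/4$. A dyadic cube of side $\sigma'$ contains only one multiple of $\sigma'$ in each coordinate. It is thus crossed by legs from a bounded number of its ancestors, which leave $O(\sigma')$ monomers in it. The contents of the octants of any cube of side $\sigma$ consequently differ by $O(\sigma)$, and the flows, $O(1/\sigma)$, have a bounded sum.

Now consider a box $B$ of cells, whose $x$ and $z$ sides are comparable to its longest side $\sigma_B$. Each cell holds either a segment as above, or *phantom* monomers in rock-salt order, which are deleted at the end. Bisect $B$ repeatedly across a longest side, along cell faces and as equally as possible, down to single cells. Suppose that all the resulting boxes obey
$$|q(B')|\le A(B')/\Lambda.\tag{15}$$

*Then bounded displacements bring the monomers into the rock-salt pattern on $B$, with $|q(B)|/2$ sites reversed. Any cube of side $r$ contains at most $C(1+r|q(B)|/\sigma_B)$ of these sites.*

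Indeed, there are $O(\Lambda)$ bisections on a branch, so the monomers of each sign are even in $B$. Share out the reversals down the same bisection, continued to blocks of side 2, in proportion to volume and with rounding. Each box gets its share up to $O(1)$, and each block gets at most one. The target sites of each sign are then even as well. A cube of side $r$ meets $O(1)$ maximal boxes of size at most $r$, which gives the stated bound.

The two distributions of a given sign thus differ by the divergence of a bounded flow, and we match them as Laczkovich did [16]. Tile $B$ with cubes of a fixed side $r_0$. The monomers in any union of tiles exceed the target sites there by at most $Cr_0^2$ per neighbouring tile. Each neighbouring tile offers at least $3r_0^3/8$ further target sites. For large $r_0$, Hall's marriage theorem therefore assigns every monomer its own site, in the same tile or a neighbouring one.

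The energy of such boxes is easily bounded. Since $W$ is a non-negative quadratic form, $O(\Lambda)$ groups of charges may be estimated separately at the price of a logarithm.

- For perfect patterns on disjoint boxes, $\rho+\rho(\cdot+\mathbf e_a)$ consists of nearest-neighbour dipoles on the faces. By Eq. (4), $W$ is at most $C$ times the total area.
- The phantoms pair off into dipoles of bounded length, so deleting them costs at most $C$ times their number.
- For the reversals we use $W(\varphi)\le C\sum|\varphi(\mathbf r)\varphi(\mathbf r')|/(1+|\mathbf r-\mathbf r'|)$. Put $\lambda_B=1+|q(B)|/\sigma_B$. At a distance $d$ from $B$ their potential is $\lesssim\lambda_B\sigma_B/(\sigma_B+d)$. Boxes with disjoint ranges of $x$ thus interact, up to logarithms, no more strongly than line charges of density $\lambda_B$ on these ranges. By Young's inequality the total is $\lesssim\sum\lambda_B^2\sigma_B$.

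A group of boxes with disjoint ranges of $x$ therefore has
$$W\lesssim\sum_B\big[\,\text{area}+\text{phantoms}+q(B)^2/\sigma_B\,\big].\tag{16}$$

Our simplest conformation is a *globule* of $N'$ monomers, on a square base of side $N'^{1/3}+O(w)$, a multiple of $2w$. Call a layer of cells at constant $y$ a *sheet*, and two adjacent rows along $x$ a *hairpin*. The chain fills consecutive hairpins, sheet after sheet, reversing its direction in $z$ with each sheet. Its last hairpin is shortened and completed with phantoms, and fewer than $2w^3$ monomers remain as a tail. The full sheets form one box. The last sheet is cut across $x$ into boxes whose length is one to two times their width.

The monomers in any sub-box form a set specified by a bounded number of integers, so Eq. (3) applies. For a sub-box of height $h\ge w$,
$$|q(B')|/A(B')\le CfN'^{1/3}+C(\Lambda/h)^{1/2}.\tag{17}$$
This is $o(1/\Lambda)$ when $Q\le N^{11/18}$, and Eq. (15) holds. The boxes in the last sheet have $|q(B)|\lesssim\sigma_B$.

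The surface energy of the globule must be evaluated more precisely than in Eq. (16). Let $\rho_1$ be its perfect pattern, which occupies a union of two boxes. At most $3N'^{2/3}+CwN'^{1/3}$ lattice lines meet it, each in one run of length at least $w$. Hence $W_1(\rho_1)\le6\gamma N'^{2/3}+CwN'^{1/3}$.

The pattern on a box is a product of three alternating runs, each with Fourier transform at most $1/|\cos(k/2)|$. Moreover $\int\alpha_t(k)\cos^{-2}(k/2)\,dk$ is bounded uniformly in $t$, since $\int\theta_t=2\pi$ and $\theta_t''$ is uniformly bounded for $\pi/2\le|k|\le\pi$. Each term of $W_2$ has at least two factors of $\alpha$, so $W_2(\rho_1)\le CN'^{1/3}$.

Finally, let $\rho_2$ be any integer-valued addition to $\rho_1$. By Eq. (5), the cross term of $W_1$ is at most $C\sum_{\rm lines}T_1(\rho_2)\le CW_1(\rho_2)$. Using the Schwarz inequality for $W_2$, we get
$$W(\rho_1+\rho_2)\le6\gamma N'^{2/3}+CwN'^{1/3}+CW(\rho_2).\tag{18}$$
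Folding the entire chain in this way gives $\Delta\lesssim N^{1/3}+Q^2/N^{1/3}$, the first of the upper bounds.

We next build the satellites, for $N^{11/30}\le Q\le N^{11/18}/\Lambda^K$ with $K$ a large constant. Let $s$ be a power of two with $2Q\le s^{11/2}\le CQ$. Then $N^{1/3}\le s^5$ and $f\le s^{-7/2}$, while $s^9$ is smaller than $N$ by as large a power of $\Lambda$ as we wish.

Divide the chain into *units* of $s^3$ monomers, adding any remainder to the last one. From its beginning cut off $s^4\equiv2^J$ consecutive *strands*. Each ends with the first unit at which its charge has reached $s^{3/2}$, or after $2^J$ units if that has not happened. (The sequence may be continued beyond $N$ for this definition.) A strand is of *class* $j$ if its number of units lies in $(2^{j-1},2^j]$. By Eq. (3), strands of class $j<J$ have charge $\approx s^{3/2}$.

The strands are independent, and each exceeds $t$ units with probability at most $Ct^{-1/2}$. To check this for $f=0$, prefix a unit of charge at most $-s^{3/2}$, an event of probability at least $c$. The first $t+1$ partial sums of the unit charges are then negative, and for symmetric steps this has probability at most $Ct^{-1/2}$ by the Sparre Andersen theorem [17]. A positive $f$ only shortens the strands.

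Attach the $i$th strand to the $i$th leaf of a binary tree of height $J$. A strand of class $j$ will be stored at the ancestor of its leaf at level $j$. By Chernoff's bound, every node at level $j$ has at most $C\Lambda2^{j/2}$ strands of class $j$ or more below it. The total length of the strands is thus $\lesssim s^9$, and less than $N/2$. Only $\lesssim s^2$ of them are of class $J$, so the others carry a charge above $s^{11/2}/2\ge Q$. We keep the strands up to the first one at which the total charge of the classes $j<J$ reaches $Q$. The rest of the chain will form a globule.

To lay out the tree, set $\sigma_j=ws2^{\lceil j/2\rceil}$. Level $j$ is given the *slab* $Y_j\le y<Y_{j+1}=Y_j+\sigma_j$, $0\le z<\sigma_j$, with $Y_0=0$. Its nodes correspond to consecutive, dyadically nested intervals of the $x$ axis of length $16\sigma_02^j$. Each node owns three regions, and all these regions are disjoint.

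- A *junction* covers the values of $x$ within $\sigma_j$ of the midpoint, at the heights of slabs $j$ and $j-1$ and for $0\le z<\sigma_j$.
- For $j<J$, a *cable* runs in slab $j$ from the junction to that of the parent. It has the smallest square cross section that provides one row of cells for every passage of a strand. Its width is $\lesssim2^{j/4}\le s$. Spare rows hold phantoms, and it is cut into boxes of length one to two widths.
- A *bead* with a $\sigma_j\times\sigma_j$ base adjoins the opposite face of the junction. Its sheets are filled from the top of the slab downwards, and the last is completed with phantoms.

The $i$th strand starts at a point $S_i$ beside its leaf, at $z=-\sigma_0$. It climbs through the cables to its bead, fills consecutive hairpins there as in the globule, and returns the same way to end at $S_{i+1}$. It spends $\lesssim s2^j$ monomers outside the bead, a negligible part of its length. The bead has room for all its strands, since $C\Lambda2^{j/2}\cdot s^32^j\ll\sigma_j^3$. The globule rests on slab $J$, with its base covering the root bead. It is reached from the last $S_i$ by a route of length comparable to $\sigma_0s^4$, through the empty half-space $z<0$.

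Monomers outside the boxes are called *loose*, and follow lines through cell centres. Each of the $\lesssim2^{j/2}$ crossings of a junction is given its own plane $x={\rm const}$ in the middle third of the junction. It continues the axis of the incoming row to that plane, moves along $y$ and $z$ to the axis of the outgoing row, and follows that axis. Routes to and from the $S_i$ use their planes in the same way, and run along $x$ at $z=-\sigma_0$. Rows on the same face have distinct axes, so no site lies on more than a bounded number of routes.

Every crossing has length between $c\sigma_j$ and $C\sigma_j$. We allot it a fixed number $C\sigma_j$ of monomers in advance, plus any tail left by a bead, and spread them evenly along it. A tile of side $r_0$ then holds $O(r_0)$ loose monomers, which for large $r_0$ can be moved to distinct sites within it.

It remains to verify Eq. (15). In a bead, each strand fills $\gtrsim s$ sheets, so a sub-box of height $h$ meets at most $k=2+\Lambda^Ch/s$ strands. Eq. (17) then holds with $f\sigma_J\lesssim s^{-1/2}$ as its first term and $C(k\Lambda/h)^{1/2}$ as its second. Both are $o(1/\Lambda)$.

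For the cables we observe that the layout depends only on the total charges of the units. Given these, the units are independent and uniformly shuffled, and each monomer has a mean charge of size at most $C\Lambda^{1/2}s^{-3/2}$. Hoeffding's inequality also holds for sampling without replacement [10]. Hence, for any $N^C$ sets determined by the layout,
$$|q(A)|\le C\Lambda^{1/2}\big(|A|^{1/2}+s^{-3/2}|A|\big).\tag{19}$$
The sub-boxes of a cable are nearly cubic, with sides between $w$ and $\Lambda^Cs$, and Eq. (15) follows.

The root bead is treated jointly with the main box of the globule. Its charge is $\lesssim fs^9+(s^2s^9)^{1/2}\lesssim s^{11/2}$, and the two share a face of area $\sigma_J^2>s^6$. A vertical flow of size $\lesssim s^{-1/2}$ transfers this charge uniformly to the adjoining cube of side $\sigma_J$ in the globule. This changes each $q(B')$ there by $o(A(B')/\Lambda)$. The matching therefore works on the union of the two boxes, with reversals only in the globule, and only for their *combined* charge.

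This combined charge is small, because the classes $j<J$ have removed $Q$ to within $\lesssim s^{3/2}$. The only other monomers missing are the tail, the last sheet, the route to the globule, and the ends of the strands of class $J$. The last two consist of $\lesssim s^2$ segments, each of length $\lesssim s^5$. The combined charge is thus $\lesssim s^{9/2}+N^{1/3}$, and its cost in Eq. (16) is $\lesssim s^9/N^{1/3}+N^{1/3}\lesssim s^6$.

We can now add up the remaining contributions to $W(\rho_2)$. A bead at level $j$ has area and phantom number $\lesssim s^22^j$. For $j<J$, its charge is that of its strands less their ends, and is $\lesssim2^{j/2}[s^{3/2}+(s2^j)^{1/2}]$. Since $2^j\le s^4$, this gives $q^2/\sigma_j\lesssim s^22^j$. A cable has length $\lesssim s2^j$, and by Eq. (19) its boxes have $q(B)^2/\sigma_B\lesssim\sigma_B^2$. It also contributes $\lesssim s^22^j$ to Eq. (16). With $s^4/2^j$ nodes, each level costs $\lesssim s^6$.

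The loose monomers number $\lesssim s^5$, and a cube $D$ of side $r$ contains $n_D\lesssim s^2r$ of them. For their charge density $\varphi$ we use
$$\|\varphi\|^2\le C\sum_{r=1,2,4,\dots}r^{-4}\sum_{D\text{ of side }r}\varphi(D)^2 ,$$
where the inner sum runs over all translates. This holds because the term with $r$ of order $1/|k|$ has Fourier kernel at least $c/k^2$. For $r\le N$, Eq. (19) gives $\varphi(D)^2\lesssim n_D+n_D^2/s^3\lesssim rn_D$, while for $r>N$ we use $\varphi(D)^2\le Nn_D$. Each monomer lies in $r^3$ cubes, so $\|\varphi\|^2\lesssim s^5$. Eq. (18) now yields
$$\Delta\lesssim s^6\approx Q^{12/11}.$$

For $Q>N^{11/18}/\Lambda^K$, cut the chain into pieces with lengths between $N_0$ and $2N_0$, where $N_0=f^{-18/7}/\Lambda^{K'}$. By Eq. (3), each has a charge of order $fN_0=N_0^{11/18}\Lambda^{-7K'/18}$. For large $K'$ the preceding construction applies to every piece, with a common $s$ that is at least a fixed power of $N$, and with $\Lambda$ and $w$ unchanged. Line the pieces up along $x$ at a spacing $C\sigma_0s^4$, and join them by loose routes through $z<0$. Each route adds only $\lesssim s^{5/2}$ to the combined charge considered above. The ranges of $x$ are disjoint, so Eq. (16), now used for the globules as well, and the estimate for loose monomers simply add up over the pieces. The result is
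$$\Delta\le W\lesssim(N/N_0)\,N_0^{2/3}\approx Q^{6/7}N^{1/7},$$
which completes the proof of the theorem.

What does this imply for an unrestricted PA? With probability tending to one, $|Q|=N^{1/2+o(1)}$, which lies in the interior of regime (ii). The ground state is then a single globule that has shed almost all of its excess charge. A halo of $N^{9/11}$ monomers holds this charge at a distance $N^{5/11}$, and costs $N^{6/11}$. By contrast, dividing the globule into macroscopic beads, as in refs. [2,6,7], costs an energy of order $N^{2/3}$. Eq. (2) gives
$$N^{4/11-o(1)}\le R_g\le N^{5/11+o(1)},$$
ruling out $\nu=1/3$, $1/2$ and $1$ for this model. Eq. (2) also shows that $R_g$ departs from $N^{1/3}$ for $Q$ somewhere between $N^{55/126}$ and $N^{55/114}$, and thus below the Rayleigh charge by a power of $N$.

Several questions remain. Our trial conformation has $R_g\lesssim N^{4/11}$ at $Q=\sqrt N$, and we conjecture that $\nu=4/11$. The energy bound alone does not exclude a nearly neutral bead lying much farther out, and we have not closed this gap. The theorem concerns zero temperature, and bonds longer than a constant $b_0$ that we have not evaluated. It does not cover the particular choice made in the simulations of refs. [2,3], namely $b=4$ with a minimum separation of $\sqrt2$. Nor is it in conflict with those data: the exponent $55/114\simeq0.48$ could hardly be told from $1/2$ with $N\le128$. Whether the halo persists for short bonds, where the globule may be glassy, and at finite temperature, is still to be decided.
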